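\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\mm{\mathfrak{m}}
\newcommand\pp{\mathfrak{p}}
\newcommand\fa{\mathfrak{a}}
\newcommand\xx{\mathbf{x}}
\newcommand\ve{\varepsilon}
\newcommand\minus{\smallsetminus}
\newcommand\half{\lfloor n/2\rfloor}
\newcommand\HH{\widetilde{H}}

\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\fd{fd}
\DeclareMathOperator\pd{pd}
\DeclareMathOperator\lk{lk}
\DeclareMathOperator\rank{rank}

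\begin{document}

\title[Graded and ungraded global dimension]{Graded and ungraded global
dimension\\ of real-exponent polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $2^{\aleph_0}=\aleph_m$, and let $R$ be the ring of polynomials in
$n$ variables with nonnegative real exponents over a field.  The
category of $\RR^n$-graded $R$-modules has global dimension
$n+1+\min(m,\half)$.  For $n\geq4$ this number is $n+2$ if and only if
the continuum hypothesis holds.  Without the grading, the flat and
global dimensions of $R$ are infinite.  These results correct the
published value $n+1$.  For exponents in any subgroup of $\RR^n$ that is
dense in each axis, the flat, global, and graded flat dimensions are
computed from ranks of subgroups and homology of simplicial complexes.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

\subsection*{Overview}
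Geist and Miller \cite{GM} assert that the real-exponent polynomial ring
$R=\kk[\RR^n_+]$ has flat dimension $n$ and global dimension $n+1$.
They assert the same of $R_G=\kk[G\cap\RR^n_+]$ for every subgroup
$G\subseteq\RR^n$ that is dense in each coordinate axis.  These
assertions are incorrect (Remark~\ref{r:gap}), and the purpose of this
paper is to find the true values.

As an ungraded ring, $R$ has infinite flat and global dimension for every
$n\geq1$ (Theorem~\ref{t:flat}).  The category of $\RR^n$-graded
modules, which is the one used in applications, does have flat
dimension $n$.  Its global dimension is
\[
  n+1+\min(m,\half),\qquad\text{where } 2^{\aleph_0}=\aleph_m
\]
(Theorem~\ref{t:main}).  This is $2$ for $n=1$, and it is $4$ and $5$ for
$n=2$ and $n=3$.  From $n=4$ on, its value is independent of the usual
axioms of set theory.  The value $n+1$ is correct for sheaves in the
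conic topology (Corollary~\ref{c:conic}).

For every subgroup $G$ allowed in \cite{GM}, Theorem~\ref{t:G} gives the
exact flat, global, and graded flat dimensions of $R_G$.  It follows that
the statement in \cite{GM} holds precisely when $G$ is a product of $n$
groups of rank~$1$ (Corollary~\ref{c:when}).  The graded global
dimension of $R_G$ is determined when $G$ is countable or is the
$n$th power of a subgroup of~$\RR$.  For the remaining $G$ we prove
upper and lower bounds, each of which is attained by some group.

\subsection*{Background}
For a ring of cardinality $\aleph_m$, global dimension exceeds flat
dimension by at most $m+1$ \cite{Jen,Oso73}.  Osofsky showed that such
cardinality bounds can be attained in natural examples: as a module over
$\RR[x_1,\dots,x_n]$, the field $\RR(x_1,\dots,x_n)$ has projective
dimension $\min(n,m+1)$ \cite{Oso68}.  Theorem~\ref{t:main} has a similar
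shape, but it takes two variables to detect each further aleph.

The closest antecedent of Theorem~\ref{t:main} concerns the dimension of
an ordered set in the sense of Mitchell \cite{Mit}.  Balcerzyk proved
that $\RR$ has dimension $3$, whatever the size of the continuum
\cite{Bal81}.  In the language used here, that number is the projective
dimension of the graded module supported on the half-plane
$v_1+v_2\geq0$.  His theorem thus essentially contains our lower bound
for $n=2$, although its conflict with \cite{GM} seems to have gone
unnoticed.

The ungraded results extend the classical computation of the dimensions
of abelian group algebras in terms of rank \cite{Bal64}.  Some of the
rings $R_G$ are perfections of toric rings.  Bhatt and Scholze bound the
flat dimension of the perfection of a finitely generated algebra by
twice its Krull dimension \cite[Section~11]{BS}; compare
Example~\ref{e:veronese}.

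\subsection*{Methods}
Flat dimensions are bounded by approximating a module on discrete grids.
This replaces the total Koszul complex of \cite{GM}.  A transfer argument
in the style of Serre \cite{Ser} then passes to coarser gradings.

For graded global dimension, the bar resolution of a cyclic module is
filtered by subgroups of $\RR$ of smaller cardinality, following
Auslander \cite{Aus} and Osofsky \cite{Oso68}.  Each descent in
cardinality can cost one homological degree.  The main point is that the
total cost is at most $n/2$ (Lemma~\ref{l:half}).  The reason is that a
cyclic module changes at most twice along a line parallel to an axis, so
it cannot detect a new real number in one coordinate alone.  The matching
lower bound uses the free sets of Kuratowski \cite{Kur}.

For general $G$, the failure of $R$ to be flat over $R_G$ is measured by
simplicial complexes on $n$ vertices, much as in Hochster's formula for
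Betti numbers.  The resulting Tor modules are filtered using monomial
primes, as in \cite[Section~11]{BS}.

\subsection*{Motivations}
Graded $R$-modules are the $n$-parameter persistence modules of
topological data analysis.  Bubenik and Mili\'cevi\'c asked whether their
category has finite global dimension \cite[Section~7.1]{BM}, and the
value $n+1$ is quoted in the recent survey \cite{BBS}.
Theorem~\ref{t:main} shows that the dimension is indeed finite.  It is
attained by the indicator module of a convex polyhedron, so tameness
hypotheses do not lower it.  Finitely generated groups $G$, which are
proposed in \cite{GM} as a setting for noncommutative toric geometry,
turn out to have global dimension equal to their rank.

\subsection*{Notation}
Fix a field $\kk$ and $n\geq1$, and put $[n]=\{1,\dots,n\}$.  Order
$\RR^n$ coordinatewise, and let $v_\tau$ be the projection of $v$ to the
coordinates in $\tau\subseteq[n]$.  For a subgroup $G\subseteq\RR^n$, the
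ring $R_G$ has a basis of monomials $\xx^g$ for $g\in G_+=G\cap\RR^n_+$.
Its graded maximal ideal is $\mm$.  The letter $T$ always denotes a dense
subgroup of~$\RR$.

Unless another grading is named, a \emph{graded} $R_G$-module is
$G$-graded; it is the same as a functor from the poset $G$ to vector
spaces.  If $D\subseteq G$ is the intersection of an upset with a
downset, then $\kk\{D\}$ is the graded module that is $\kk$ in the
degrees in $D$ and $0$ elsewhere, with identity maps within $D$.  Every
cyclic graded module has this form.

Write $\fd$ and $\pd$ for the flat and projective dimension of a module.
For a graded module they can be computed with graded or with ungraded
resolutions \cite{NVO}.  Their suprema over graded modules are the
\emph{graded flat dimension} and \emph{graded global dimension} of the
ring.  Besides textbook homological algebra \cite{Wei}, we use two facts.
\begin{itemize}
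\item[(A)] The union of a continuous well-ordered chain of modules,
starting at $0$, whose successive quotients have $\pd\leq d$, has
$\pd\leq d$ \cite{Aus}.  Hence (graded) global dimension can be tested on
cyclic (graded) modules.
\item[(J)] A countably presented flat module has $\pd\leq1$ \cite{Jen}.
Hence every countably generated module $N$ over a $\kk$-algebra of
countable dimension satisfies $\pd N\leq\fd N+1$.
\end{itemize}

\section{Flat dimension \texorpdfstring{$\infty$}{infinity} and graded
flat dimension \texorpdfstring{$n$}{n}}\label{s:flat}

\begin{lemma}\label{l:rank}
Assume $G$ is generated by $G_+$, and let $\Lambda\subseteq G$ be free of
finite rank~$s$.  Let $\kk_1$ be the one-dimensional $R_G$-module on which
every monomial acts as~$1$.  Then
$\Tor_s^{R_G}(\kk[G/\Lambda],\kk_1)\cong\kk_1$.
\end{lemma}
\begin{proof}
The group algebra $\kk[G]$ is a localization of $R_G$, and it is free over
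the Laurent polynomial ring $\kk[\Lambda]$.  Therefore the Tor module is
$\Tor_s^{\kk[\Lambda]}(\kk_1,\kk_1)$, which is one-dimensional by the
Koszul complex.  Monomials act on it as they do on $\kk_1$.
\end{proof}

\begin{remark}\label{r:gap}
Since $\RR$ has infinite rank, Lemma~\ref{l:rank} contradicts
\cite[Corollary~2.10 and Theorem~3.6]{GM}.  The error is in
\cite[Lemma~2.6]{GM}, which treats the Koszul complexes on the binomials
$x_i^\ve-y_i^\ve$, for real $\ve>0$, as a directed system.  The
transition maps would require $x^\delta-y^\delta$ to divide
$x^\ve-y^\ve$, which happens only when $\ve/\delta$ is an integer.  The
lower bounds in \cite{GM} are not affected.
\end{remark}

\begin{lemma}\label{l:grid}
Let $H=H_1\times\dots\times H_n\subseteq T^n$, where $H_1,\dots,H_{n-1}$
are cyclic (possibly zero).  Let $N$ be an $R_{T^n}$-module graded by
$T^n/H$.  If $H_n$ is cyclic, or if a power of $x_n$ kills $N$, then
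$\fd N\leq n$.
\end{lemma}
\begin{proof}
Use induction on $n$, starting from the trivial case $n=0$.  Suppose that
$n=1$ and a power of $x_1$ kills $N$.  Then $N$ is a module over the
localization of $R_T$ at $\mm$.  This is a valuation ring, so
$\fd N\leq1$.

In all other cases $H_1$ is cyclic.  Write $R_{T^n}=R'\otimes_\kk R''$,
where $R'$ involves $x_1$ and $R''$ the other variables.  For $t\in T$ let
$N_t$ be the part of $N$ whose degree has first coordinate $t+H_1$.  By
induction $\fd_{R''}N_t\leq n-1$.

Let $S\subseteq T$ be an $H_1$-invariant set that is closed and discrete
in $\RR$ and unbounded in both directions.  Write $s^+$ for the successor
of $s$ in $S$.  The module
\[
  E=\bigoplus_{s\in S/H_1}R'\otimes_\kk N_s
\]
has $\fd E\leq n-1$.  Define $\partial:E\to E$ on $y\in N_s$ by
\[
  \partial(1\otimes y)=x_1^{s^+-s}\otimes y-1\otimes x_1^{s^+-s}y,
\]
with the second term in the summand indexed by $s^+$.  Give $1\otimes N_s$
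first degree $s^+$ in the source and $s$ in the target.  In first degree
$t+H_1$, the map $\partial$ is the telescope
$\bigoplus_{s^+\leq t}N_s\to\bigoplus_{s\leq t}N_s$, where $s$ runs over
$S$.  It is injective, as one sees from the least $s$ occurring in an
element.  Its cokernel is $N_s$ for the largest $s\leq t$.

Thus $\operatorname{coker}\partial$ has flat dimension at most $n$.  The
sets $S$ form a directed family with union $T$, so $N$ is the filtered
colimit of these cokernels.
\end{proof}

\begin{prop}\label{p:coarse}
Let $H\subseteq T^n$ have finite rank $s$ and meet every axis
nontrivially.  If $N$ is an $R_{T^n}$-module graded by $T^n/H$, then
$\fd N\leq s$.  If in addition $H$ meets the $n$th axis in rank at least
$2$ and a power of $x_n$ kills $N$, then $\fd N\leq s-1$.
\end{prop}
\begin{proof}
For a subgroup $K\subseteq H$ put
$N^{(K)}=\bigoplus_{c\in T^n/K}N_{c+H}$, a module graded by $T^n/K$.  The
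group $H/K$ acts on it by module automorphisms, permuting identical
summands.  This makes $N^{(K)}$ a free $\kk[H/K]$-module with
coinvariants $N$.  The Koszul complex of $H/K$ therefore gives
\begin{equation}\label{eq:descent}
  \fd N\leq\fd N^{(K)}+a\qquad\text{if } H/K\cong\ZZ^a.
\end{equation}
Moreover $N$ is the filtered colimit of the $N^{(K)}$ over finitely
generated $K$.  So we may assume that $H$ is finitely generated.

Let $d$ be the supremum of the flat dimensions of all modules graded by
$T^n/H$.  For the second assertion, restrict to those killed by a power of
$x_n$.  By Lemma~\ref{l:grid} and \eqref{eq:descent} with $K=0$, the
number $d$ is finite.  Choose $N$ attaining it.

Choose $L=H_1\times\dots\times H_n\subseteq H$ with every $H_i$ infinite
cyclic, except that $H_n$ has rank $2$ for the second assertion.  Choose
$L\subseteq K\subseteq H$ with $K/L$ free and $H/K$ finite.
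Lemma~\ref{l:grid} and \eqref{eq:descent} give
$\fd N^{(K)}\leq n+s-\rank L$.

Since $H/K$ is finite, $N$ embeds diagonally in $N^{(K)}$.  The cokernel is
again one of the modules over which $d$ was defined.  Hence
$\Tor_d(-,N)$ injects into $\Tor_d(-,N^{(K)})$, and so
$d\leq n+s-\rank L$.
\end{proof}

\begin{thm}\label{t:flat}
The ring $R$ has infinite flat and global dimension.  The graded flat
dimension of $R_{T^n}$, and in particular of $R$, is $n$.
\end{thm}
\begin{proof}
The first claim follows from Lemma~\ref{l:rank}.  Lemma~\ref{l:grid} with
$H=0$ bounds the graded flat dimension by $n$.  For the reverse
inequality, take $0<\ve\in T$ and
$Q=R_{T^n}/\langle x_1^\ve,\dots,x_n^\ve\rangle$.  As in
\cite[Example~2.5]{GM}, the Koszul complex gives $\Tor_n(Q,\kk)=\kk$.
\end{proof}

\section{Graded global dimension
\texorpdfstring{$n+1+\min(m,\half)$}{n+1+min(m,[n/2])}}\label{s:global}

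\begin{lemma}\label{l:socle}
Let $M$ and $N$ be modules over a commutative ring with an ideal $\fa$.
If $\Tor_d(M,N)$ has a nonzero element killed by $\fa$ but $M$ does not,
then $\pd N\geq d+1$.
\end{lemma}
\begin{proof}
If $N$ has a projective resolution $P$ of length at most $d$, then
$\Tor_d(M,N)$ embeds in $M\otimes P_d$, and hence in a direct sum of
copies of $M$.
\end{proof}

In the rest of this section, $\Hom$ and $\Ext$ are taken in the category
of graded modules and maps of degree $0$.

\begin{lemma}\label{l:countable}
If $T$ is countable, then every graded $R_{T^n}$-module $N$ has
$\pd N\leq n+1$.  Equality holds if $N$ has a nonzero homogeneous element
killed by $\mm$.
\end{lemma}
\begin{proof}
The bound follows from Theorem~\ref{t:flat}, (J), and (A).  By density,
$\mm$ kills no nonzero element of the module $Q$ in the proof of
Theorem~\ref{t:flat}.  So $\pd\kk=n+1$ by Lemma~\ref{l:socle}.  Finally,
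$\Ext^{n+1}(-,Y)$ takes injections to surjections, so any module
containing a shift of $\kk$ has projective dimension $n+1$.
\end{proof}

Now let $|T|=\aleph_m$, where $m$ is an ordinal.  Fix a countable dense
subgroup $T_0\subseteq T$ and a graded $R_{T^n}$-module $M=\kk\{D\}$.  All
subgroups of $T$ in this section are assumed to contain $T_0$.

\begin{defn}\label{d:bar}
For a subgroup $S\subseteq T$, the \emph{bar complex} $B^S$ has terms
\[
  B^S_q=\bigoplus_{p_0<\dots<p_q\text{ in }S^n}
        M_{p_0}\otimes_\kk\kk\{p_q+T^n_+\}.
\]
Its differential is the alternating sum of the maps that omit one $p_j$.
For subgroups $S_1,\dots,S_c\subseteq S_0$, where $c\geq0$, set
\[
  X(S_0;S_1,\dots,S_c)=B^{S_0}/(B^{S_1}+\dots+B^{S_c}).
\]
\end{defn}

The complex $B^S$ is free, with a basis of chains in $S^n$ that start in
$D$.  In degree $v$ it is the standard complex for the derived colimits of
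$M$ over the poset $\{p\in S^n: p\leq v\}$.  This poset is directed, so
$B^S$ resolves the module $M^S$ with
\[
  M^S_v=\varinjlim_{p\in S^n,\ p\leq v}M_p.
\]
In particular $B^T$ resolves $M$.

The complex $X=X(S_0;S_1,\dots,S_c)$ is free on the basis chains that lie
in $S_0^n$ but in none of $S_1^n,\dots,S_c^n$.  For $c\geq1$, comparing
bases gives an exact sequence
\begin{equation}\label{eq:ses}
  0\to X(S_c;S_1\cap S_c,\dots,S_{c-1}\cap S_c)
  \to X(S_0;S_1,\dots,S_{c-1})\to X\to0.
\end{equation}
Let $X'$ be the part of $X$ in degrees from $S_0^n$.  It is a free complex
over $R_{S_0^n}$, and $X$ is obtained from it by extension of scalars.

\begin{lemma}\label{l:cube}
Let $X=X(S_0;S_1,\dots,S_c)$.  For $A\subseteq[c]$ put
$S_A=S_0\cap\bigcap_{a\in A}S_a$.
\begin{enumerate}
\item The homology of $X$ is that of a complex with
$\bigoplus_{|A|=q}M^{S_A}$ in position $q$.  In particular $H_qX=0$ for
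$q>c$.
\item Suppose $S_0$ is countable and $H_qX=0$ for $q>b$.  For every graded
$R_{S_0^n}$-module $Y'$, the group $H^j\Hom(X',Y')$ vanishes if
$j>n+1+b$, and it equals $\Ext^{n+1}(H_bX',Y')$ if $j=n+1+b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inclusion--exclusion complex with $\bigoplus_{|A|=q}B^{S_A}$ in
position $q$ resolves $X$, because each basis chain contributes the
augmented chain complex of a possibly empty simplex.  This gives (1).
For (2), apply Lemma~\ref{l:countable} to the spectral sequence
$\Ext^p(H_qX',Y')\Rightarrow H^{p+q}\Hom(X',Y')$.
\end{proof}

\begin{defn}\label{d:closed}
A line in $T^n$ parallel to an axis meets $D$ in an interval.  The real
endpoints of that interval, of which there are at most two, are the
\emph{jumps} of the line.  A subgroup $S\subseteq T$ is \emph{closed} if,
for every such line whose $n-1$ constant coordinates lie in $S$, each
jump that lies in $T$ also lies in $S$.
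\end{defn}

Intersections of closed subgroups are closed, and so are unions of chains
of them.  Each subset $Z\subseteq T$ lies in a smallest closed subgroup,
which has cardinality $|Z|+\aleph_0$.

\begin{lemma}\label{l:half}
If $S_0,\dots,S_c$ are closed, then $H_qX(S_0;S_1,\dots,S_c)=0$ for
$q>n/2$.
\end{lemma}
\begin{proof}
Fix a degree $v\in T^n$ and put $\rho(S)=\{i: v_i\in S\}$.  Write $X$ for
the complex in the statement.

We first show that $X_v$ is acyclic if
$|\rho(S_0)\minus\rho(S_1)|\leq1$.  For $c=1$ this says that
$M^{S_1}_v\to M^{S_0}_v$ is an isomorphism.  If $\rho(S_0)=\rho(S_1)$,
then the two indexing posets are cofinal by density.  Otherwise
$\rho(S_0)\minus\rho(S_1)=\{i\}$.  Write the $i$th coordinate last.  By
cofinality, the map in question is the colimit of the maps
\[
  \varinjlim_{s\in S_1,\ s<v_i}M_{(u,s)}\longrightarrow M_{(u,v_i)}
\]
over all $u\in S_1^{n-1}$ with $u\leq v_{[n]\minus\{i\}}$.  As $S_1$ is
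closed and $v_i\notin S_1$, the number $v_i$ is not a jump of the line
given by $u$.  So each of these maps is an isomorphism.  For $c>1$, the
first two complexes in \eqref{eq:ses} satisfy the same hypothesis as
$X$, and induction on $c$ applies.  By symmetry, $S_1$ can be replaced
here by any $S_a$ with $a\geq1$.

We now show by induction on $c$ that $H_qX_v=0$ for $q>|\rho(S_0)|/2$.
This is clear for $c=0$.  For $c\geq1$, the previous paragraph lets us
assume that $|\rho(S_c)|\leq|\rho(S_0)|-2$.  Then
$q-1>|\rho(S_c)|/2$.  By \eqref{eq:ses}, the group $H_qX_v$ lies in an
exact sequence between
\[
  H_qX(S_0;S_1,\dots,S_{c-1})_v\quad\text{and}\quad
  H_{q-1}X(S_c;S_1\cap S_c,\dots,S_{c-1}\cap S_c)_v.
\]
Both vanish by induction.
\end{proof}

\begin{prop}\label{p:upper}
Every module $M=\kk\{D\}$ has $\pd M\leq n+1+\min(m,\half)$.
\end{prop}
\begin{proof}
We prove the following by transfinite induction on $\mu$, for all $c$ at
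once.  If $S_0,\dots,S_c$ are closed, $|S_0|=\aleph_\mu$, and
$X=X(S_0;S_1,\dots,S_c)$, then
\begin{equation}\label{eq:claim}
  H^j\Hom(X,Y)=0\quad\text{for all graded $Y$ and }
  j>n+1+\min(c+\mu,\half).
\end{equation}
The proposition is the case $S_0=T$ and $c=0$.

For $\mu=0$ we have $\Hom(X,Y)=\Hom(X',Y')$, where $Y'$ is the part of $Y$
in degrees from $S_0^n$.  So \eqref{eq:claim} follows from
Lemmas~\ref{l:cube} and~\ref{l:half}.

For $\mu>0$, enumerate $S_0$ in order type $\omega_\mu$, and let
$W_\alpha$ be the smallest closed subgroup containing the first $\alpha$
elements.  These form a continuous chain with union $S_0$, and
$|W_\alpha|<\aleph_\mu$.  The basis chains lying in $W_\alpha^n$ span a
subcomplex $X^\alpha\subseteq X$, and
\begin{align*}
  X^0&=X(W_0;W_0\cap S_1,\dots,W_0\cap S_c),\\
  X^{\alpha+1}/X^\alpha
  &=X(W_{\alpha+1};W_{\alpha+1}\cap S_1,\dots,W_{\alpha+1}\cap S_c,W_\alpha).
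\end{align*}
Since $c+1+\nu\leq c+\mu$ for $\nu<\mu$, induction shows that these
complexes have no cohomology in the range specified in \eqref{eq:claim}.

Let $f:X_j\to Y$ be a cocycle in that range.  We construct compatible maps
$g_\alpha:X^\alpha_{j-1}\to Y$ with $g_\alpha\partial=f$ on $X^\alpha_j$.
The map $g_0$ exists by the vanishing for $X^0$, and at limits we take
unions.  Given $g_\alpha$, extend it to a map $g$ on
$X^{\alpha+1}_{j-1}$ by sending the new basis chains to $0$.  Then
$f-g\partial$ is a cocycle on $X^{\alpha+1}/X^\alpha$, so it equals
$g'\partial$ for some $g'$ vanishing on $X^\alpha$.  Put
$g_{\alpha+1}=g+g'$.  The union of the $g_\alpha$ exhibits $f$ as a
coboundary.
\end{proof}

\begin{prop}\label{p:lower}
Let $0\leq c\leq\min(m,\half)$, and let $M=\kk\{D\}$ for the downset
\[
  D=\{v\in T^n: v_{2a-1}+v_{2a}<0\text{ for }1\leq a\leq c,
     \text{ and } v_i\leq0\text{ for }i>2c\}.
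\]
Then $\pd M\geq n+1+c$.
\end{prop}
\begin{proof}
Put $d=n+c$ and suppose that $\pd M\leq d$.  Then the cokernel of
$B^T_{d+1}\to B^T_d$ is projective.  So there are graded maps
$h:B^T_q\to B^T_{q+1}$, for $q=d$ and $q=d+1$, with
$\partial h+h\partial=1$ on $B^T_{d+1}$.  Call a subgroup $S$
\emph{stable} if $h(B^S_q)\subseteq B^S_{q+1}$ for these two values of
$q$.  The image under $h$ of a basis chain involves only finitely many
chains.  Hence each $Z\subseteq T$ lies in a smallest stable subgroup
$\langle Z\rangle$, of cardinality $|Z|+\aleph_0$.

Since $c\leq m$, there are sets
$\varnothing=Z_0\subseteq Z_1\subseteq\dots\subseteq Z_c\subseteq T$ with
$|Z_a|=\aleph_a$ for $a\geq1$.  For $a=c,c-1,\dots,1$ in turn, choose
\[
  t_a\in Z_a\minus\langle Z_{a-1}\cup\{t_{a+1},\dots,t_c\}\rangle.
\]
This is possible because the subgroup removed has cardinality
$\aleph_{a-1}$.  Set $S_0=\langle t_1,\dots,t_c\rangle$ and
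$S_a=\langle t_b: b\neq a\rangle$.  These groups are countable, and
$t_a\notin S_a$ because $t_b\in Z_{a-1}$ for $b<a$.

Let $X=X(S_0;S_1,\dots,S_c)$.  By stability $h$ descends to $X$, and it
restricts to $X'$.  Therefore $H^{d+1}\Hom(X',Y')=0$ for all $Y'$.
Lemma~\ref{l:cube} with $b=c$ now gives $\pd H_cX'\leq n$ over
$R_{S_0^n}$.

On the other hand, consider the degree
\[
  v=(t_1,-t_1,\dots,t_c,-t_c,0,\dots,0)\in S_0^n.
\]
As $D$ is a downset, $M^S_w$ is $\kk$ if every $p\in S^n$ with $p\leq w$
lies in $D$, and it is $0$ otherwise.  Thus $M^S_v=\kk$ exactly when $S$
contains none of the $t_a$.  Among the groups $S_A$, this happens only for
$A=[c]$.  So $H_cX'$ is $\kk$ in degree $v$, by Lemma~\ref{l:cube}(1).

If $w\geq v$ and $w\neq v$, then $w_{2a-1}+w_{2a}>0$ for some $a\leq c$,
or $w_i>0$ for some $i>2c$.  By density $M^S_w=0$ for every $S$, so
$H_cX'$ vanishes in degree $w$.  Hence $\mm$ kills the degree $v$ part of
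$H_cX'$.  Lemma~\ref{l:countable} gives $\pd H_cX'=n+1$, a contradiction.
\end{proof}

\begin{thm}\label{t:main}
If $T\subseteq\RR$ is a dense subgroup of cardinality $\aleph_m$, then
$R_{T^n}$ has graded global dimension $n+1+\min(m,\half)$.  In particular,
this is the graded global dimension of $R$ when $2^{\aleph_0}=\aleph_m$.
\end{thm}
\begin{proof}
Proposition~\ref{p:upper} and (A) give the upper bound.
Proposition~\ref{p:lower} with $c=\min(m,\half)$ gives the lower bound.
\end{proof}

The question of whether projective dimensions drop in the conic topology
is raised in \cite[Remark~3.7]{GM}.  They drop for $n\geq2$, but only as
far as $n+1$.

\begin{cor}\label{c:conic}
The category of sheaves of $\kk$-vector spaces on $\RR^n$ in the conic
topology of an orthant has global dimension $n+1$.  That is, $n+1$ is
the largest degree in which $\Ext$ does not vanish identically.
\end{cor}
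\begin{proof}
Let $I\subseteq R$ be spanned by the monomials whose exponents are all
positive.  By \cite[Theorem~3.6]{BP}, the category in question is the
quotient of the category of graded $R$-modules by the ephemeral modules,
which are those killed by $I$.

The module $I\otimes_RN$ is $\varinjlim N_u$ in degree $v$, where $u$ runs
over the points with $u_i<v_i$ for all $i$.  So the functor
$I\otimes_R-$ is exact and idempotent, and its kernel consists of the
ephemeral modules.  The quotient category is therefore equivalent to the
full subcategory $\mathcal C$ of modules $N$ with $I\otimes_RN=N$.  The
inclusion of $\mathcal C$ is exact and has the exact right adjoint
$I\otimes_R-$.  Hence
$\Ext^j_{\mathcal C}(N,I\otimes_RY)=\Ext^j(N,Y)$ for $N$ in $\mathcal C$
and all graded $Y$.

For $N$ in $\mathcal C$ we have
$N_v=\varinjlim_{p\in\QQ^n,\,p\leq v}N_p$.  Thus $N$ is extended from a
graded module along the flat map $R_{\QQ^n}\to R$, and $\pd N\leq n+1$ by
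Lemma~\ref{l:countable}.  The module $\kk\{-\RR^n_+\}$ lies in
$\mathcal C$, and it attains the bound by Proposition~\ref{p:lower} with
$c=0$.
\end{proof}

\section{Dense exponent groups}\label{s:dense}

Throughout this section $G\subseteq\RR^n$ is a subgroup that meets each
coordinate axis in a dense subgroup, as in \cite[Definition~4.1]{GM}.
Such a group is generated by $G_+$.  It need not be the product of its
projections to the axes, and the discrepancy enters the answer through
the following complexes.

\begin{defn}\label{d:critical}
For $v\in\RR^n$ let $\Delta_v$ be the simplicial complex
\[
  \Delta_v=\{\rho\subseteq[n]: v_\rho=g_\rho\text{ for some }g\in G\},
\]
and let $\Delta_v|_\tau$ consist of its faces contained in $\tau$.  A pair
$(\tau,q)$ is \emph{critical} if $\HH_{q-1}(\Delta_v|_\tau;\kk)\neq0$ for
some $v$.  Here $\HH_{-1}(\{\varnothing\};\kk)=\kk$.  Put
$r(\tau)=\rank\{g\in G: g_\tau=0\}$ and
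\[
  \ell(G)=\max q,\qquad d(G)=\max\big(r(\tau)+|\tau|+q\big),
\]
where both maxima run over the critical pairs.
\end{defn}

The pair $(\varnothing,0)$ is always critical, so $d(G)\geq\rank G$.  A
critical pair with $q\geq1$ has $q\leq|\tau|-1$, so
$0\leq\ell(G)\leq n-1$.

\begin{lemma}\label{l:res}
Fix $v\in\RR^n$.  For $\tau\subseteq\omega\subseteq[n]$ set
\[
  U^\omega_\tau=\kk\{g\in G: g_i\geq v_i\text{ for }i\in\tau,
  \text{ and } g_i>v_i\text{ for }i\in\omega\minus\tau\}.
\]
Then $U^\omega_\tau$ has a flat resolution $C$ over $R_G$ with
$C_q=\bigoplus_{\rho_0\subsetneq\dots\subsetneq\rho_q}U^\omega_{\rho_0}$,
where the sum runs over chains of faces of $\Delta_v|_\tau$.
\end{lemma}
\begin{proof}
Let $\rho\in\Delta_v|_\tau$.  Start with an element of $G$ that agrees
with $v$ on $\rho$.  By density, its other coordinates can be moved
independently into any given open intervals.  So $U^\omega_\rho$ is the
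directed union of its free cyclic submodules generated in degrees $g$ with
$g_\rho=v_\rho$.  In particular it is flat.

Give $C$ the simplicial differential, using the inclusions
$U^\omega_{\rho_0}\subseteq U^\omega_{\rho_1}$.  For $g$ in the support of
$U^\omega_\tau$, the set $Z=\{i\in\tau: g_i=v_i\}$ is a face of
$\Delta_v$.  In degree $g$, the complex $C$ is the chain complex of the
poset of faces of $\Delta_v|_\tau$ containing $Z$.  This poset has a least
element, so it is contractible.
\end{proof}

\begin{prop}\label{p:G-lower}
Let $(\tau,q)$ be critical.  Some graded $R_G$-module has flat dimension
at least $n+q$ and projective dimension at least $n+q+1$.  If
$\tau\neq\varnothing$ and $s\leq r(\tau)$ is finite, then some
$R_G$-module has flat dimension at least $s+|\tau|+q$ and projective
dimension at least $s+|\tau|+q+1$.
\end{prop}
\begin{proof}
Fix $v$ with $V=\HH_{q-1}(\Delta_v|_\tau;\kk)\neq0$, and fix a nonempty
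$\omega\supseteq\tau$.  Set
\begin{align*}
  M&=\kk\{g\in G: g_i<-v_i\text{ for }i\in\omega\},\\
  N&=\kk\{g\in G: g_i<v_i\text{ for }i\in\tau,
      \text{ and }g_i\leq v_i\text{ for }i\in\omega\minus\tau\}.
\end{align*}
Let $\fa$ be generated by the monomials $\xx^g$ with $g_\omega\neq0$.  By
density, $\fa$ kills no nonzero element of $M$.

By inclusion--exclusion, $N$ has a resolution whose $j$th term is the sum
of the modules $U^\kappa_{\kappa\cap\tau}$ over $\kappa\subseteq\omega$
with $|\kappa|=j$.  If $i\in\omega\minus\kappa$, then a positive power of
$x_i$ acts invertibly on $U^\kappa_{\kappa\cap\tau}$ and locally
nilpotently on $M$.  All Tor modules between the two then vanish.  Hence
\[
  \Tor_{|\omega|+q}(M,N)=\Tor_q(M,U^\omega_\tau)=H_q(M\otimes C).
\]
The proof of Lemma~\ref{l:res} gives
$(M\otimes U^\omega_\rho)_\gamma=\varinjlim_gM_{\gamma-g}$, where
$g_\rho=v_\rho$, while $g_i$ decreases to $v_i$ for
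$i\in\omega\minus\rho$ and to $-\infty$ for $i\notin\omega$.  This colimit
vanishes if $\gamma_i>0$ for some $i\in\omega$.  For $\gamma=0$ it is
$\kk$ when $\rho=\varnothing$, and it is $0$ otherwise.

So in degree $0$ the complex $M\otimes C$ is the augmented chain complex
of the barycentric subdivision of $\Delta_v|_\tau$, shifted by one.  It
follows that the degree $0$ part of $\Tor_{|\omega|+q}(M,N)$ is $V$, and
that $\fa$ kills it.  Taking $\omega=[n]$ and applying
Lemma~\ref{l:socle} proves the first claim.

For the second claim take $\omega=\tau$.  Choose $\ZZ$-linearly
independent elements $\lambda_1,\dots,\lambda_s\in G_+$ that vanish on
$\tau$.  Let $\Lambda$ be the group they generate, and let $K$ be the
Koszul complex on the elements $\xx^{\lambda_j}-1$.  A graded module $Y$
on which all $\xx^{\lambda_j}$ act invertibly is free over
$\kk[\Lambda]$.  So $K\otimes Y$ has homology only in position $0$.  That
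homology $\overline Y$ is graded by $G/\Lambda$, with
$\overline Y_{g+\Lambda}\cong Y_g$.

This applies to $M$, to $N$, and to each $\Tor_j(M,N)$.  We have
\[
  \overline M\otimes^{\mathbf L}\overline N
  \simeq K\otimes K\otimes(M\otimes^{\mathbf L}N)
  \quad\text{and}\quad
  K\otimes K\cong K\otimes_\kk\textstyle\bigwedge\kk^s,
\]
where the exterior algebra has zero differential.  Therefore
$\overline{\Tor_j(M,N)}$ is a direct summand of
$\Tor_{j+s}(\overline M,\overline N)$.  For $j=|\tau|+q$ it contains $V$.
As before, $\fa$ kills no nonzero element of $\overline M$.  By
Lemma~\ref{l:socle}, the module $\overline N$ has the required dimensions.
\end{proof}

For the upper bounds, choose $T$ with $G\subseteq T^n$.  For an
$R_G$-module $N$ put
\[
  N(q)=\Tor_q^{R_G}(R_{T^n},N).
\]
This is an $R_{T^n}$-module graded by $T^n/G$, and it is graded by $T^n$
if $N$ is graded.  Since $R_G$ is a direct summand of $R_{T^n}$, every
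$R_G$-module $Y$ is a direct summand of the restriction of an
$R_{T^n}$-module, namely $R_{T^n}\otimes_{R_G}Y$.  The change-of-rings
spectral sequences therefore give
\begin{equation}\label{eq:change}
  \fd N\leq\sup\big(q+\fd N(q)\big)\quad\text{and}\quad
  \pd N\leq\sup\big(q+\pd N(q)\big).
\end{equation}
The suprema run over those $q$ with $N(q)\neq0$, and the dimensions of
$N(q)$ are taken over $R_{T^n}$.

\begin{lemma}\label{l:tor}
Let $N$ be an $R_G$-module.
\begin{enumerate}
\item $N(q)=0$ for $q>\ell(G)$.
\item Suppose $G$ is countable, $T=\RR$, and $q\geq1$.  Put
$\pp_\tau=\langle x_i^\ve: i\in\tau,\ \ve>0\rangle\subseteq R$.  Then
$N(q)$ is killed by the product of the $\pp_\tau$ over all $\tau$ such
that $(\tau,q')$ is critical for some $q'\geq q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The part of $R_{T^n}$ in degree $-v+G$ is isomorphic to the module
$U^{[n]}_{[n]}$ attached to $v$.  So the part of $N(q)$ in that degree is
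$H_q(C\otimes N)$, with $C$ as in Lemma~\ref{l:res}.  Filter $C\otimes N$
by the size of $\rho_0$.  The chains that start at a given face $\rho$
contribute the homology
\[
  \HH_{q-1}(\lk_{\Delta_v}\rho;\kk)\otimes_\kk(U^{[n]}_\rho\otimes N).
\]
Thus if $N(q)$ is nonzero in degree $-v+G$, then some link in $\Delta_v$
has $\HH_{q-1}\neq0$.

It follows that
\begin{equation}\label{eq:leray}
  \HH_{q'-1}(\Delta_v|_\tau;\kk)\neq0
  \quad\text{for some $\tau$ and some } q'\geq q.
\end{equation}
This is a standard property of Leray numbers \cite{KM}.  To see it, take
$i\in\rho$, let $\Gamma$ be the link of $\rho\minus\{i\}$, and use the
exact sequence
$\HH_q(\Gamma)\to\HH_{q-1}(\lk_\Gamma i)\to
\HH_{q-1}(\Gamma|_{[n]\minus\{i\}})$.  One of the outer groups is nonzero.
Each is the homology of the link of a smaller face in an induced
subcomplex, so induction on $|\rho|$ applies.  This proves (1).

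For (2), let $\xx^a$ be a monomial in the product, so that the support of
$a$ meets each of the sets $\tau$ in question.  Let $y\in N(q)$ have
degree $-v+G$.  Since $G$ is countable, we can choose $0\leq b\leq a$ such
that no $i$ in the support of $a$ is a vertex of $\Delta_{v-b}$.  If
$\xx^by\neq0$, then \eqref{eq:leray} holds for $\Delta_{v-b}$.  We may
shrink the set $\tau$ there until it consists of vertices of
$\Delta_{v-b}$.  It then misses the support of $a$, which is impossible.
Hence $\xx^by=0$, and so $\xx^ay=0$.
\end{proof}

\begin{prop}\label{p:G-flat}
Let $G$ have finite rank $r$.  Every $R_G$-module $N$ has
$\fd N\leq d(G)$.  If $G$ is finitely generated, then $d(G)=r$, and
$\fd N\leq r-1$ whenever a power of some $x_i$ kills $N$.
\end{prop}
\begin{proof}
Take $T=\RR$.  Proposition~\ref{p:coarse} gives $\fd N(0)\leq r$.  For
$q\geq1$, Lemma~\ref{l:tor} gives a finite filtration of $N(q)$ whose
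quotients are graded by $\RR^n/G$.  Each quotient is killed by some
$\pp_\tau$ with $(\tau,q')$ critical and $q'\geq q$.

Such a quotient is a module over $R/\pp_\tau$, the real-exponent ring in
the variables outside $\tau$.  It splits into summands that are graded, up
to shift, by $\{v: v_\tau=0\}/\{g\in G: g_\tau=0\}$.  By
Proposition~\ref{p:coarse}, its flat dimension over $R/\pp_\tau$ is at
most $r(\tau)$.  Also $\fd_R(R/\pp_\tau)\leq|\tau|$, because $R/\pp_\tau$
is a filtered colimit of quotients by regular sequences of length
$|\tau|$.  So for $q\geq1$,
\begin{equation}\label{eq:higher}
  q+\fd N(q)\leq\max\{r(\tau)+|\tau|+q': (\tau,q')\text{ critical},\ q'\geq1\}.
\end{equation}
Now \eqref{eq:change} gives $\fd N\leq d(G)$.

If $G$ is finitely generated, then density forces it to meet each axis in
rank at least $2$.  Hence $r(\tau)+2|\tau|\leq r$ for all $\tau$.  Since
$q'\leq|\tau|-1$, the right side of \eqref{eq:higher} is at most $r-1$.
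Critical pairs with $q=0$ contribute at most $r$ to $d(G)$, so $d(G)=r$.
If a power of $x_i$ kills $N$, then it kills $N(0)$.  In that case
$\fd N(0)\leq r-1$ by Proposition~\ref{p:coarse}, after renumbering the
variables.
\end{proof}

\begin{prop}\label{p:fg}
If $G$ is finitely generated of rank $r$, then every $R_G$-module $N$ has
$\pd N\leq r$.
\end{prop}
\begin{proof}
Let $z\in R_G$ be a product of positive powers of $x_1,\dots,x_n$, each
lying in $R_G$.  Then $R_G[z^{-1}]=\kk[G]$.  Call a module \emph{torsion}
if each of its elements is killed by a power of $z$.  The kernel and
cokernel of $N\to N[z^{-1}]$ are torsion.  So it suffices to treat torsion
modules and $\kk[G]$-modules.

A cyclic torsion module has a finite filtration whose quotients are cyclic
and are each killed by a power of some $x_i$.  By
Proposition~\ref{p:G-flat} and (J), it has $\pd\leq r$.  By (A), so does
every torsion module.

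For $\kk[G]$-modules, (A) lets us assume that $N$ is finitely generated
over the regular ring $\kk[G]$, which has dimension $r$.  Let $F$ be its
largest submodule of finite length.  Then $N/F$ has positive depth at
every maximal ideal in its support.  By the Auslander--Buchsbaum formula,
its projective dimension over $\kk[G]$ is at most $r-1$.  So its flat
dimension over $R_G$ is at most $r-1$, and $\pd(N/F)\leq r$ by (J).

Finally, $z$ acts invertibly on the finite-dimensional space $F$.  So $F$
is killed by a polynomial in $z$ with constant term $1$.  This polynomial
acts invertibly on torsion modules, and hence all Ext modules from $F$ to
a torsion module vanish.  For every $R_G$-module $Y$ it follows that
\[
  \Ext^j_{R_G}(F,Y)=\Ext^j_{R_G}(F,Y[z^{-1}])=\Ext^j_{\kk[G]}(F,Y[z^{-1}]),
\]
which is $0$ for $j>r$.
\end{proof}

\begin{thm}\label{t:G}
Let $G\subseteq\RR^n$ be a subgroup that is dense in each coordinate axis,
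and write $|G|=\aleph_m$.
\begin{enumerate}
\item The flat dimension of $R_G$ is $d(G)$.  It is finite if and only if
$G$ has finite rank.
\item If $G$ is finitely generated, then the flat and global dimensions
of $R_G$ both equal $\rank G$.  Otherwise the global dimension is
$d(G)+1$.
\item The graded flat dimension of $R_G$ is $n+\ell(G)$.
\item The graded global dimension of $R_G$ is at least $n+\ell(G)+1$ and
at most $n+\ell(G)+1+\min(m,\half)$.  In particular it equals
$n+\ell(G)+1$ if $G$ is countable.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{l:rank} shows that the flat dimension is at least $\rank G$.
This settles (1) and (2) when the rank is infinite.  For finite rank,
(1) follows from that bound together with Propositions~\ref{p:G-lower}
and~\ref{p:G-flat}.  The finitely generated case of (2) follows from
Propositions~\ref{p:G-flat} and~\ref{p:fg}.

Suppose $G$ has finite rank $r$ but is not finitely generated.  The global
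dimension is at most $d(G)+1$ by (J) and (A).  If $d(G)$ is attained by a
critical pair with $\tau\neq\varnothing$, then
Proposition~\ref{p:G-lower} gives equality.  Otherwise $d(G)=r$.  Choose
$\Lambda\subseteq G$ free of rank $r$.  Then $G/\Lambda$ is infinite, so
the annihilator of $\kk_1$ kills no nonzero element of $\kk[G/\Lambda]$.
Lemmas~\ref{l:rank} and~\ref{l:socle} give $\pd\kk_1\geq r+1$.

The lower bounds in (3) and (4) are in Proposition~\ref{p:G-lower}.  For
the upper bounds, let $T$ be generated by the coordinates of the elements
of $G$, so that $|T|=\aleph_m$.  If $N$ is graded, then each $N(q)$ is a
graded $R_{T^n}$-module, and it vanishes for $q>\ell(G)$ by
Lemma~\ref{l:tor}.  Apply \eqref{eq:change} together with
Theorems~\ref{t:flat} and~\ref{t:main}.
\end{proof}

\begin{cor}\label{c:when}
The ring $R_G$ has flat dimension $n$ if and only if $G$ is a product of
$n$ subgroups of $\RR$ of rank $1$.  Its global dimension is then $n+1$.
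\end{cor}
\begin{proof}
If $G$ is a product, then each $\Delta_v$ is a simplex, so $\ell(G)=0$.
If not, then some $v\notin G$ has all $n$ vertices in $\Delta_v$.  A
minimal nonface $\tau$ of $\Delta_v$ then gives a critical pair
$(\tau,|\tau|-1)$ with $|\tau|\geq2$, so $\ell(G)\geq1$.

Now $d(G)\geq\rank G\geq n$.  When the rank is $n$, we have
$r(\tau)+|\tau|=n$ for all $\tau$, and so $d(G)=n+\ell(G)$.  This proves
the first claim.  The second follows from Theorem~\ref{t:G}(2), because a
dense subgroup of $\RR$ of rank $1$ is not finitely generated.
\end{proof}

\begin{example}\label{e:veronese}
Let $n\geq2$ and
$G=\{g\in\ZZ[\frac13]^n: g_1+\dots+g_n\in2\ZZ[\frac13]\}$.  This group is
countable of rank $n$.  For $v=(1,0,\dots,0)$, the complex $\Delta_v$ is
the boundary of the simplex on $[n]$, so $\ell(G)=n-1$.  Thus $R_G$ has
flat dimension $2n-1$ and global dimension $2n$, with or without the
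grading.  When $\kk$ is perfect of characteristic $3$, this ring is the
perfection of the second Veronese subring of $\kk[x_1,\dots,x_n]$.
\end{example}

\begin{remark}\label{r:bounds}
Theorem~\ref{t:G}(4) does not determine the graded global dimension for
every uncountable $G$, and the invariants $\ell(G)$ and $|G|$ are not
enough to do so.  The upper bound is attained by $G=\RR^n$, by
Theorem~\ref{t:main}.  The lower bound is attained by
$G=\RR\times\QQ^{n-1}$.  Indeed, that group contains only countably many
lines parallel to the first axis.  So the jumps of a cyclic graded module
along those lines lie in a countable dense subgroup $S\subseteq\RR$.  The
module is then extended along a flat map from the ring of
$S\times\QQ^{n-1}$, which has graded global dimension $n+1$.
\end{remark}

\end{document}
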